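# Repulsiveness, powers and repetitivity of subshifts: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreher, Kesseböhmer, Mosbach, Samuel and Steffens showed that a subshift is $\alpha$-repulsive if and only if it is $\alpha$-finite, and used $l$-Grigorchuk subshifts to separate these properties from $\alpha$-repetitivity. We obtain the equivalence from an identity, $Q_\alpha=\ell_\alpha^{-\alpha}$ for $\alpha>1$, whose proof takes a few lines. The criteria for $l$-Grigorchuk subshifts follow from one divisibility lemma. We also show that the equivalence fails at $\alpha=1$, where it was claimed, and give the correct statement there.

## 1. Introduction

### Definitions

Let $\mathcal L$ be the set of factors of an infinite word, or of a nonempty subshift, over a finite alphabet. A *border* of a word $W$ is a nonempty word $w\ne W$ that is both a prefix and a suffix of $W$. For $\alpha\ge1$ put

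$$Q(p)=\sup\{q: u^q\in\mathcal L\text{ for some $u$ of length }p\},$$

$$A_{\alpha,n}=\inf\Big\{\frac{|W|-|w|}{|w|^{1/\alpha}}: W\in\mathcal L,\ |W|=n,\ w\text{ a border of }W\Big\}.$$

Let $R(r)$ be the least $N$ such that every word of length $N$ in $\mathcal L$ contains every word of length $r$ in $\mathcal L$. Set

$$Q_\alpha=\limsup_{p\to\infty}\frac{Q(p)}{p^{\alpha-1}},\qquad \ell_\alpha=\liminf_{n\to\infty}A_{\alpha,n},\qquad R_\alpha=\limsup_{r\to\infty}\frac{R(r)}{r^\alpha}.$$

The subshift is *$\alpha$-finite*, *$\alpha$-repulsive* or *$\alpha$-repetitive* if $Q_\alpha$, $\ell_\alpha$ or $R_\alpha$, respectively, lies in $(0,\infty)$. We use the conventions $\inf\emptyset=\infty$, $1/0=\infty$ and $1/\infty=0$.

### Previous results

Kellendonk, Lenz and Savinien [5, Lemma 2.1] proved that bounded powers and repulsiveness are equivalent. They used the classical correspondence between borders and periods, as we do.

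Gröger, Kesseböhmer, Mosbach, Samuel and Steffens [4] introduced the three properties above and proved them equivalent for Sturmian subshifts. Their argument contains the inequality $\ell_\alpha\le Q_\alpha^{-1/\alpha}$ for $\alpha>1$.

The main theorem of Dreher et al. [3, Theorem 3.1] states that $\alpha$-repulsive and $\alpha$-finite are equivalent for every $\alpha\geq1$ and the subshift of every infinite word. One direction is proved by excluding $Q_\alpha=\infty$ and $Q_\alpha=0$ separately. The other is referred to the proof in [4]. I know of no later proof.

The same paper characterises the $l$-Grigorchuk subshifts with each property [3, Theorems 4.5 and 4.10]. It does so by a five-part analysis of powers using desubstitution, and a separate argument with palindromes. Sell [6] later found exact repetitivity and complexity formulas for all simple Toeplitz subshifts, and deduced a general criterion for $\alpha$-repetitivity [6, Proposition 5.9].

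### Results

**Theorem 1.** *If $\alpha>1$, then*
$$Q_\alpha=\ell_\alpha^{-\alpha}\quad\text{in }[0,\infty].$$
*In particular, $\alpha$-repulsive and $\alpha$-finite are equivalent. For $\alpha=1$,*
$$\max(1,1/\ell_1)\le Q_1\le 1+1/\ell_1 .$$
*So a subshift is $1$-repulsive if and only if it is $1$-finite and $\ell_1<\infty$.*

The condition $\ell_1<\infty$ is absent from [3]. It cannot be dropped, even for minimal subshifts (Section 4.1). Thus Theorem 1 contains every implication of [3, Theorem 3.1] except one that is false.

For $b\in\{x,y,z\}$, let $\tau_b$ be the morphism that sends $a$ to $aba$ and fixes $x,y,z$. Given positive integers $l_1,l_2,\dots$, the *$l$-Grigorchuk subshift* is generated by the limit word
$$\eta=\lim\ \tau_x^{l_1}\tau_y^{l_2}\tau_z^{l_3}\tau_x^{l_4}\cdots(a).$$
Put $s_m=l_1+\dots+l_m$ and $s_0=0$.

**Theorem 2.** *The $l$-Grigorchuk subshift is minimal and aperiodic. For every $\alpha\ge1$:*

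1. *it is $\alpha$-repulsive $\iff$ it is $\alpha$-finite $\iff$ $\limsup_m(s_{m+1}-\alpha s_m)\in\mathbb R$;*
2. *it is $\alpha$-repetitive $\iff$ $\limsup_m(s_{m+2}-\alpha s_m)\in\mathbb R$.*

In [3] these conditions have an absolute value inside the $\limsup$. Section 4.2 shows that it belongs outside. Part 2 agrees with Sell's criterion.

### What is new

Both proofs use a single function: the length $B(p)$ of the longest word that repeats at distance $p$.

- One computation with $B$ replaces the four separate bounds needed in [3] and [4]. It needs no extremal words or subsequences, and it strengthens the equivalence to an identity.
- One three-line bound on $B$ (Lemma 3) replaces both the analysis of powers and the palindrome argument. No formula for $R$ is needed. The same lemma gives the complexity function (Section 5).
- We correct the statements of [3] as indicated above.

The proofs use no outside results.

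## 2. Proof of Theorem 1

A word $W$ has *period* $p\geq 1$ if $W_i=W_{i+p}$ whenever both letters exist. Define
$$B(p)=\sup\{m\ge0:\ \mathcal L\text{ contains a word of length $p+m$ with period }p\}.$$
By taking prefixes, such a word exists for every integer $m$ with $0\le m\le B(p)$.

A word of length $qp$ has period $p$ exactly when it is a $q$-th power. For $m\geq1$, a word of length $p+m$ has period $p$ exactly when it has a border of length $m$. Hence
$$Q(p)=1+\Big\lfloor \frac{B(p)}p\Big\rfloor,\qquad A_{\alpha,n}^{-\alpha}=\max\Big\{\frac m{p^\alpha}: p+m=n,\ p\ge1,\ 0\le m\le B(p)\Big\}.\tag{1}$$

Fix a real $t>0$. By (1), $A_{\alpha,n}^{-\alpha}>t$ for infinitely many $n$ if and only if infinitely many pairs $(p,m)$ satisfy $tp^\alpha<m\le B(p)$. That happens if and only if $B(p)>tp^\alpha$ for infinitely many $p$. This is clear when $B$ is finite everywhere. If some $B(p)=\infty$, then $B(kp)=\infty$ for all $k\geq1$, and both conditions hold. Since $t$ was arbitrary,
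$$\ell_\alpha^{-\alpha}=\limsup_{p\to\infty}\frac{B(p)}{p^\alpha}.\tag{2}$$

Also by (1),
$$\frac{B(p)}{p^\alpha}\le\frac{Q(p)}{p^{\alpha-1}}\le\frac{B(p)}{p^\alpha}+p^{1-\alpha}.$$
Taking upper limits, and noting that $Q(p)\ge1$, proves the theorem. ∎

## 3. Proof of Theorem 2

### The word $\eta$

Let $\nu(n)$ be the exponent of $2$ in $n$, and write $c_0c_1c_2\cdots=a\,x^{l_1}y^{l_2}z^{l_3}x^{l_4}\cdots$. The words $w_j=\tau_{c_1}\cdots\tau_{c_j}(a)$ satisfy $w_0=a$ and $w_j=w_{j-1}c_jw_{j-1}$. This gives the standard Toeplitz description (compare [6, Section 2]):
$$\eta_n=c_{\nu(n)}\qquad(n\ge1).$$

Put $P_{-1}=1$ and $P_m=2^{1+s_m}$ for $m\ge0$. The *level* of $n$ is the largest $m$ with $P_m\mid n$. Three facts are immediate.

- **(a)** Positions of levels $-1,0,1,2,3,4,\dots$ carry the letters $a,x,y,z,x,y,\dots$, respectively.
- **(b)** Odd multiples of $P_m$ have level $m$.
- **(c)** If $q$ is a power of $2$ and $q\nmid n$, then $\eta_n$ depends only on $n\bmod q$.

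For the language of $\eta$, $B(p)$ is the supremum of the lengths of the intervals on which $\eta_n=\eta_{n+p}$.

**Lemma 3.** *If $m\geq0$ and $P_m\nmid p$, then $B(p)<2P_m$. In other words, all occurrences of a factor of length at least $2P_m$ start at positions congruent modulo $P_m$.*

*Proof.* Let $j<m$ be the level of $p$. If $n$ has level $j+1$, then $n+p$ has level $j$, so $\eta_n\ne\eta_{n+p}$. By (b), any $2P_{j+1}$ consecutive positions include such an $n$, and $2P_{j+1}\le 2P_m$. ∎

### Part 1: powers

If $P_m\le p<P_{m+1}$, the lemma gives $B(p)/p^\alpha<2P_{m+1}/P_m^\alpha$.

For a lower bound, consider the interval
$$I_m=\{n:|n-P_{m+3}|<P_{m+1}\}\qquad(m\ge0).$$
Every multiple of $P_m$ in $I_m$ has level $m$ or $m+3$, so they all carry the same letter. By (c), $\eta$ has period $P_m$ on $I_m$. Therefore $B(P_m)\ge 2P_{m+1}-1-P_m\ge P_{m+1}$.

By (2), these bounds give
$$U\le\ell_\alpha^{-\alpha}\le2U,\qquad\text{where}\quad U=\limsup_m\frac{P_{m+1}}{P_m^\alpha}=2^{1-\alpha}\limsup_m2^{s_{m+1}-\alpha s_m}.$$
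When $\alpha=1$ we have $U\ge2$, so $\ell_1<\infty$. Part 1 now follows from Theorem 1 for all $\alpha\ge1$.

### Part 2: repetitivity

*Lower bound.* Let $w$ be the factor of length $2P_m$ that starts at position $P_{m+2}$. Suppose it also starts at some $n<P_{m+2}$. The lemma gives $P_m\mid n$, so $n$ has level $m$ or $m+1$. By (a), $\eta_n$ then differs from the first letter of $w$, a contradiction. So the prefix of length $P_{m+2}$ omits $w$, and
$$R(2P_m)>P_{m+2}.$$

*Upper bound.* Given $r\ge2$, let $q$ be the power of $2$ with $r\le q<2r$. Choose $m$ with $P_m\le q<P_{m+1}$, so that $r>P_m/2$.

An interval of length $q$ contains exactly one multiple of $q$. By (c), the factor on that interval is determined by the place of this multiple in the interval and by its letter, which is $x$, $y$ or $z$. Each of these letters is carried by all odd multiples of one of $q$, $P_{m+1}$, $P_{m+2}$. Thus every factor of length $q$ starts at all positions in some residue class modulo $2P_{m+2}$. Hence
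$$R(r)\le R(q)\le 2P_{m+2}+q\le3P_{m+2}.$$

Together, the two bounds give
$$2^{-\alpha}V\le R_\alpha\le3\cdot2^\alpha V,\qquad\text{where}\quad V=\limsup_m\frac{P_{m+2}}{P_m^\alpha}=2^{1-\alpha}\limsup_m2^{s_{m+2}-\alpha s_m}.$$
This proves part 2. The subshift is minimal because $R$ is finite, and aperiodic because $B$ is finite. ∎

**Corollary 4.** *For each $\alpha>1$, neither of the properties $\alpha$-finite and $\alpha$-repetitive implies the other.*

*Proof.* Given $\beta>1$, take $l_1=1$ and $l_{m+1}=\lceil(\beta-1)s_m\rceil$. Then $s_{m+1}=\beta s_m+O(1)$ and $s_{m+2}=\beta^2s_m+O(1)$. So the subshift is $\alpha$-finite exactly for $\alpha=\beta$, and $\alpha$-repetitive exactly for $\alpha=\beta^2$. ∎

This completes the proofs of the main results. They do not depend on the remaining sections.

## 4. Why the corrections are necessary

### 4.1. A minimal subshift that is 1-finite but not 1-repulsive

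The argument imported into [3] bounds $\ell_\alpha$ above by using $u^{q-1}$ as a border of $u^q$. This requires $q\ge2$, which $Q_1>0$ does not guarantee.

By (1) and (2), any word with $B(p)=o(p)$ has $Q_1=1$ and $\ell_1=\infty$. These are the words of asymptotic critical exponent $1$, whose existence is due to Beck [1] and Cassaigne [2]. For completeness, here is an explicit Toeplitz example.

Let $d_k(n)=\lfloor n/4^k\rfloor\bmod4$, and put
$$\xi_n=\big(n\bmod2,\ d_{\nu(n)}(n)\big)\qquad(n\ge1).$$
The word $\xi$ is constant on each progression $n+4^{\nu(n)+1}\mathbb N_0$. So every factor recurs periodically, and the subshift is minimal.

If $p$ is odd, the first coordinate gives $B(p)=0$. If $p$ is even, write $p=4^kj$ with $4\nmid j$, so that $k<\nu(p)$. Whenever $\nu(n)=k$, we have $\nu(n+p)=k$ and
$$d_k(n+p)\equiv d_k(n)+j\not\equiv d_k(n)\pmod 4.$$
Any $2^{k+1}$ consecutive positions include such an $n$. Hence $B(p)<2^{k+1}\le2\sqrt p$, as required.

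### 4.2. The absolute values

The conditions in [3, Theorems 4.5 and 4.10] are $\limsup_m|s_{m+i}-\alpha s_m|<\infty$, for $i=1$ and $i=2$ respectively. By Theorem 2 they are sufficient, and for $\alpha=1$ they are also necessary. They are not necessary in general.

Let $l_{m+1}=s_m$ when $m$ is a positive multiple of $3$, and $l_{m+1}=1$ otherwise. For $m\ge3$:

| $m \bmod 3$ | $0$ | $1$ | $2$ |
|---|---|---|---|
| $s_{m+1}-2s_m$ | $0$ | $1-s_m$ | $1-s_m$ |
| $s_{m+2}-2s_m$ | $1$ | $2-s_m$ | $2$ |

The upper limits are $0$ and $2$. So the subshift is $2$-finite and $2$-repetitive, although both rows are unbounded. It is not $4$-repetitive, so it also refutes the claim in [3, Proposition 4.13] that $\alpha$-finite implies $\alpha^2$-repetitive in this family.

## 5. Complexity and unique ergodicity

Lemma 3 also yields the number $C(n)$ of factors of $\eta$ of length $n$. The formula is a special case of the one in [6].

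**Proposition 5.** *For $1\le n\le P_1$ we have $C(n)=2n+2$. For $m\ge1$ and $P_m\le n\le P_{m+1}$,*
$$C(n)=2n+\min(P_m,\ n-P_m+P_{m-1}).$$

*Proof.* Clearly $C(1)=4$. Let $m\ge0$ and $P_m\le n\le P_{m+1}$, and write $b_j$ for the letter of level $j$. Call a multiple of $P_m$ *exceptional* if its letter is not $b_m$. Exceptional positions are multiples of $P_{m+1}$, so an interval of length $n$ contains at most one.

The *phase* of such an interval is its starting position modulo $P_m$. Its *type* consists of its phase and the place and letter of its exceptional position, if there is one. There are $P_m$ types without an exceptional position, all occurring in $I_m$. There are $2n$ types with one, all occurring around $P_{m+1}$ or $P_{m+2}$.

The type determines the factor, and distinct types of equal phase give distinct factors. If $m=0$, the letters $a$ reveal the phase, so $C(n)=2n+2$.

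Now let $m\ge1$, and suppose two intervals of different phases carry the same factor. Since $n\ge2P_{m-1}$, Lemma 3 shows that their distance has level $m-1$. Every multiple of $P_m$ in either interval therefore carries $b_{m-1}$ and is exceptional. So each interval contains just one such multiple, at a place $i$ with $n-P_m<i\le P_m$.

In all types of this form, every multiple of $P_{m-1}$ carries $b_{m-1}$. By (c) and Lemma 3, two of them give the same factor exactly when their places $i$ agree modulo $P_{m-1}$. Thus
$$C(n)=2n+P_m-\max(0,\ 2P_m-n-P_{m-1}),$$
which is the stated formula. ∎

For $m\geq1$, the expression printed in [3, Theorem 4.14] is smaller by $3$. For example, when $l=(1,1,\dots)$ it gives $7$ factors of length $4$. There are $10$: the words $axax$, $axay$, $axaz$, $ayax$, $azax$ and their reversals.

Unique ergodicity follows by the usual argument for regular Toeplitz words, as remarked in [3]. By (c), whether a word $w$ starts at $n$ depends only on $n\bmod 2^k$, outside at most $|w|$ residue classes. Letting $k\to\infty$ shows that the frequency of $w$ in long intervals converges uniformly. This determines the invariant measure of every cylinder.
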